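\documentclass[11pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ID}{ID}

\begin{document}

\title{Distinguishing Triples in Median Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A collection of bipartitions, or splits, of a set $X$ of species can be
displayed by a median network whose leaves are the elements of $X$. The
collection is called injective if no two triples of leaves have the same
median in this network. Hellmuth, Huber, Moulton, Scholz and Stadler
defined the injective dimension $\ID(n)$ to be the least dimension of the
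network of an injective collection on $n$ species. They proved that
$3\le \ID(n)\le \lfloor n/2\rfloor$ for $n\ge 8$, which left open how
$\ID(n)$ grows, and even whether it is bounded. In this paper we show that
$\ID(n)=\Theta(\log n)$. The lower bound comes from a result about
arbitrary split systems: in dimension $d$ there are always two subsets of
$X$, each of size at least $32^{-d}|X|$, such that no split cuts both of
them. This result also implies that logarithmic dimension is needed to
represent almost all three-way symbolic maps with just two symbols. In
addition, we show that if only splits of size at most two are allowed,
then the least dimension is $n-\Theta(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

In phylogenetics, information about a set $X$ of species is often recorded
by labelling the interior vertices of a tree with leaf set $X$. Any three
leaves have a {\em median}, the unique vertex common to the three paths
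between them. A labelled tree therefore assigns a symbol to every
$3$-subset of $X$, namely the label of its median. Assignments of symbols
to $3$-subsets are known as {\em three-way symbolic maps}, and those that
come from trees were characterized in~\cite{HMS19}. Most symbolic maps do
not come from trees. To represent them, one can replace the tree by the
{\em median network}, or {\em Buneman graph}, of a system $\Sigma$ of
bipartitions or {\em splits} of $X$. Medians are still unique in such a
graph, but the graph may contain cubes. The largest dimension of one of
these cubes is the {\em dimension} of $\Sigma$, and it measures how far the
graph is from being a tree.

For example, let $X=\{1,2,3,4,5\}$. In the tree whose interior edges give
the splits $12|345$ and $123|45$, the triples $\{1,2,3\}$ and $\{1,2,4\}$
have the same median, and so they must receive the same symbol. Now take
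the split system whose non-trivial splits are $12|345$, $23|145$,
$34|125$, $45|123$ and $15|234$. It has dimension two, and the ten triples
have ten different medians in its Buneman graph. Hence this one graph,
suitably labelled, represents every symbolic map on $X$.

Split systems in which distinct triples have distinct medians were
introduced by Hellmuth, Huber, Moulton, Scholz and Stadler~\cite{HHMSS},
who called them {\em injective}. They showed that such systems exist on
every set, and defined the {\em injective dimension} $\ID(n)$ to be the
least dimension of an injective split system on $n$ elements.
Equivalently, $\ID(n)$ is the least dimension that suffices to represent
all symbolic maps on $n$ elements. They found its values for $n\le 8$ and
proved that
$$
3\le \ID(n)\le \lfloor n/2\rfloor \qquad (n\ge 8).
$$
For the variant $\ID_2(n)$, in which every split must have a part of size
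at most two, they proved that $\lfloor n/2\rfloor\le \ID_2(n)\le n-3$ for
$n\ge5$. They also showed that dimension two suffices for all $n$ if only
the triples through one fixed leaf have to be distinguished. These results
leave open the rate of growth of $\ID(n)$. In particular, they do not rule
out that Buneman graphs of dimension three represent all symbolic maps.

Here we determine this rate of growth. After fixing notation in the next
section, we introduce in Section~\ref{sec:detached} the notion of a {\em
detached} pair, that is, two subsets of $X$ such that no split cuts both.
Such a pair forces medians to coincide. In Section~\ref{sec:large} we
prove that every split system of dimension $d$ has a detached pair whose
members have size at least $32^{-d}|X|$ (Theorem~\ref{thm:detached}). In
Section~\ref{sec:id} we combine this with a random construction to obtain
$$
\tfrac15\log_2 n\;\le\; \ID(n)\;\le\; \lceil 3\log_3(2n)\rceil
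$$
for all $n\ge3$ (Theorem~\ref{thm:main}). We also show that almost all
symbolic maps with two symbols require logarithmic dimension
(Theorem~\ref{thm:symbolic}). In Section~\ref{sec:two} we express
$\ID_2(n)$ exactly in terms of graphs without $4$-cycles, and deduce that
$\ID_2(n)=n-\Theta(\sqrt n)$ (Theorem~\ref{thm:two}). Some remaining
questions are collected in the last section.

A condition related to injectivity has been studied in extremal set
theory. K\"orner and Simonyi~\cite{KS88} considered families of sets in
which any two disjoint pairs of members have intersecting symmetric
differences, and Alon and Holzman~\cite{AH23} showed that such a family of
$k$-sets has at most $2.148^k$ members when $k$ is large. In our setting,
these results bound $|X|$ in terms of the number of splits or the diameter
of the Buneman graph, neither of which is bounded in terms of the
dimension. Nor can we argue one tree at a time, as a median graph of
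bounded dimension need not embed isometrically in a product of boundedly
many trees (see, e.g.,~\cite{CH13}). Our proof uses two known devices. The
first is the familiar halving argument for separating two point sets one
coordinate at a time. The second is a random partition, of the kind used
by H{\aa}stad and Wigderson~\cite{HW07} to test small sets for
disjointness.

\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf Split systems.}
Throughout, $X$ is a finite set of size $n\ge3$. A {\em split}
$S=Q|(X-Q)$ of $X$ is a bipartition of $X$ into two non-empty {\em parts}.
Its {\em size} is $\min\{|Q|,|X-Q|\}$, and it is {\em trivial} if its size
is one. For $x\in X$, we write $S(x)$ for the part containing $x$. The
split $S$ {\em separates} $x$ and $y$ if $S(x)\ne S(y)$, and it {\em cuts}
a subset $A$ of $X$ if both of its parts meet $A$. As in~\cite{HHMSS}, a
{\em split system} on $X$ is a set of splits of $X$ that includes all of
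the trivial splits.

Two splits are {\em incompatible} if each part of one meets each part of
the other, and {\em compatible} otherwise. A set of splits is {\em
incompatible} if every two distinct members are incompatible. The {\em
dimension} $\dim(\Sigma)$ of a split system $\Sigma$ is the largest size
of an incompatible subset of $\Sigma$. Note that a trivial split is
compatible with every split.

\medskip
\noindent{\bf Buneman graphs.}
Let $\Sigma$ be a split system on $X$. The vertices of the {\em Buneman
graph} $\B(\Sigma)$ are the maps $\phi$ that select a part $\phi(S)$ of
each $S\in\Sigma$ in such a way that any two selected parts intersect. Two
vertices are adjacent if they differ on exactly one split. We identify
$x\in X$ with the vertex $S\mapsto S(x)$.

We use the following standard facts (see~\cite[Chapter 4]{DHKMS}
or~\cite[Section 2]{HHMSS}). The distance between two vertices of
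$\B(\Sigma)$ is the number of splits on which they differ. The largest
dimension of a cube in $\B(\Sigma)$ is $\dim(\Sigma)$. Finally, for each
$Y\in\binom X3$ there is a unique vertex that lies on a shortest path
between every two elements of $Y$. This vertex is the {\em median}
$\phi_Y$ of $Y$, and it is given by majority vote:
\begin{equation}
\label{eq:median}
\phi_Y(S)\mbox{ is the part of $S$ that contains at least two elements of
$Y$.}
\end{equation}

\medskip
\noindent{\bf Injectivity and symbolic maps.}
A split system $\Sigma$ on $X$ is {\em injective} if
$\phi_Y\ne\phi_{Y'}$ for all distinct $Y,Y'\in\binom X3$. We let $\ID(n)$
be the least dimension of an injective split system on $X$, and $\ID_2(n)$
the least dimension of one whose splits all have size at most two. A {\em
symbolic map} on $X$ is a map $f$ from $\binom X3$ to some set of symbols.
We say that $\Sigma$ {\em represents} $f$ if there is a labelling $l$ of
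the vertices of $\B(\Sigma)$ with $f(Y)=l(\phi_Y)$ for all
$Y\in\binom X3$. Clearly, an injective split system represents every
symbolic map.

\medskip
\noindent{\bf Chains and antichains.}
A family of sets is a {\em chain} if every two members are comparable
under inclusion, and an {\em antichain} if no two distinct members are. We
need Dilworth's theorem~\cite{D50} in the following form.

\begin{theorem}
\label{thm:dilworth}
A finite family of sets in which every antichain has at most $k$ members
can be partitioned into at most $k$ chains.
\end{theorem}

\section{Detached Pairs}
\label{sec:detached}

In this section, we describe the obstruction to injectivity on which our
lower bounds rest. Fix a split system $\Sigma$ on $X$. For non-empty
subsets $A$ and $B$ of $X$, not necessarily disjoint, let $\Sigma(A,B)$ be
the set of splits in $\Sigma$ that cut both $A$ and $B$. The pair $(A,B)$
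is {\em detached} if $\Sigma(A,B)=\emptyset$. For instance,
$(\{1,2\},\{3,4,5\})$ is detached for the tree considered in the
introduction.

\begin{lemma}
\label{lem:medians}
Let $(A,B)$ be a detached pair with $|A|,|B|\ge2$. Then
\begin{itemize}
\item[(i)] $A\cap B=\emptyset$, and
\item[(ii)] $\phi_{\{a,a',b\}}=\phi_{\{a,a',b'\}}$ for all distinct
$a,a'\in A$ and all $b,b'\in B$.
\end{itemize}
In particular, $\Sigma$ is not injective.
\end{lemma}

\begin{proof}
If $x\in A\cap B$, then the trivial split $\{x\}|(X-\{x\})$ cuts both $A$
and $B$. This proves (i). For (ii), let $S\in\Sigma$. If $S(a)=S(a')$,
then by~(\ref{eq:median}) both medians select $S(a)$. Otherwise they
select $S(b)$ and $S(b')$, respectively. In this case $S$ cuts $A$, so it
does not cut $B$, and hence $S(b)=S(b')$.
\end{proof}

We will find detached pairs by shrinking $A$ and $B$ in stages. To measure
progress, define the {\em width} $w(A,B)$ to be the largest size of an
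incompatible set $\Gamma\subseteq\Sigma(A,B)$ for which there are $a\in A$
and $b\in B$ that are separated by every split in $\Gamma$. Clearly,
$w(A,B)\le\dim(\Sigma)$. A split that cuts both $A$ and $B$ separates some
element of $A$ from some element of $B$, so $w(A,B)=0$ if and only if
$(A,B)$ is detached. Note also that $\Sigma(A',B')\subseteq\Sigma(A,B)$
for all non-empty $A'\subseteq A$ and $B'\subseteq B$.

The next lemma gives a first way to reduce the width.

\begin{lemma}
\label{lem:heavy}
If $S=Q|(X-Q)$ belongs to $\Sigma(A,B)$, then
$$w(A\cap Q,\,B-Q)\le w(A,B)-1.$$
\end{lemma}

\begin{proof}
The sets $A'=A\cap Q$ and $B'=B-Q$ are non-empty as $S$ cuts $A$ and $B$.
Let $\Gamma\subseteq\Sigma(A',B')$ be an incompatible set of size
$w(A',B')$ whose members all separate $a\in A'$ and $b\in B'$. Each part
of a split in $\Gamma$ meets both $A'\subseteq Q$ and $B'\subseteq X-Q$.
Thus every split in $\Gamma$ is incompatible with $S$, and in particular
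differs from $S$. Since $S$ also separates $a$ and $b$, the set
$\Gamma\cup\{S\}$ shows that $w(A,B)\ge|\Gamma|+1$.
\end{proof}

\section{Finding Large Detached Pairs}
\label{sec:large}

In this section, we show that a split system of small dimension has a
large detached pair. Lemma~\ref{lem:heavy} is useful for this only if some
split has a good proportion of $A$ on one side and of $B$ on the other. We
begin by showing that, when there is no such split, the width can be
reduced by a constant factor in a single step.

\begin{lemma}
\label{lem:light}
Let $\Sigma$ be a split system on $X$, and let $A$ and $B$ be non-empty
subsets of $X$ with $w=w(A,B)\ge1$. Suppose that
\begin{equation}
\label{eq:light}
|A\cap Q|\,|B-Q|<\tfrac1{32}|A||B|
\end{equation}
for both parts $Q$ of every split in $\Sigma(A,B)$. Then there are
non-empty sets $A'\subseteq A$ and $B'\subseteq B$ such that
$$
w(A',B')\le\lfloor w/4\rfloor
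\quad\mbox{and}\quad
|A'||B'|\ge 32^{-(w-\lfloor w/4\rfloor)}|A||B|.
$$
\end{lemma}

\begin{proof}
For $Q\subseteq X$, put $\alpha(Q)=|A\cap Q|/|A|$ and
$\beta(Q)=|B\cap Q|/|B|$. We first show that every split in $\Sigma(A,B)$
has a part $Q$ with
\begin{equation}
\label{eq:small}
\alpha(Q)<\tfrac1{30}\quad\mbox{and}\quad\beta(Q)<\tfrac1{30}.
\end{equation}
Choose a part $Q$ with $\alpha(Q)\le\frac12$. Applying~(\ref{eq:light}) to
$X-Q$ and to $Q$ gives
$$
(1-\alpha(Q))\,\beta(Q)<\tfrac1{32}
\quad\mbox{and}\quad
\alpha(Q)\,(1-\beta(Q))<\tfrac1{32}.
$$
The first inequality yields $\beta(Q)<\frac1{16}$, and then the second
yields $\alpha(Q)<\frac1{30}$. Using the first once more, we get
$\beta(Q)<\frac{30}{29}\cdot\frac1{32}<\frac1{30}$, as required. The other
part does not satisfy~(\ref{eq:small}), and we call $Q$ the {\em light
part} of the split.

Let $\C$ be the family of light parts of the splits in $\Sigma(A,B)$. For
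$x\in A\cup B$, let $\C_x$ consist of the members of $\C$ that contain
$x$. We claim that every antichain in $\C_x$ has at most $30w/29$ members.
By symmetry, we may assume that $x\in A$. Let $Q_1,\dots,Q_k$ be the
members of such an antichain. For $i\ne j$, the sets $Q_i$ and $Q_j$ share
$x$, neither contains the other, and $Q_i\cup Q_j\ne X$
by~(\ref{eq:small}). So the corresponding splits form an incompatible set.
Again by~(\ref{eq:small}), an element of $B$ lies on average outside at
least $29k/30$ of the sets $Q_i$. Hence some $b\in B$ is separated from
$x$ by at least $29k/30$ of these splits. Thus $29k/30\le w$, and the
claim follows.

By Theorem~\ref{thm:dilworth}, for each $x\in A\cup B$ we can fix a
partition of $\C_x$ into at most $30w/29$ non-empty chains, which we call
the {\em chains of $x$}. Let $\M$ be the family of inclusion-maximal
members of $\C$, and put $\M_x=\M\cap\C_x$. As $\M_x$ is an antichain,
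\begin{equation}
\label{eq:maximal}
|\M_x|\le 30w/29.
\end{equation}
For each chain of $x$, choose a member of $\M$ that contains every set in
the chain, and call it the {\em cover} of the chain. This cover belongs to
$\M_x$, and different chains may have the same cover. For
$\K\subseteq\M$, let $c(x,\K)$ be the number of chains of $x$ whose cover
lies in $\K$.

Say that $(a,b)\in A\times B$ is {\em good} if
$$
c(a,\M_a\cap\M_b)\le w/8\quad\mbox{and}\quad c(b,\M_a\cap\M_b)\le w/8.
$$
For fixed $a$, the number $c(a,\M_a\cap\M_b)$ counts the chains of $a$
whose cover contains $b$. By~(\ref{eq:small}), its average over $b\in B$
is at most $\frac1{30}\cdot\frac{30w}{29}=\frac w{29}$. By Markov's
inequality, the first condition therefore fails for a proportion of at
most $\frac8{29}$ of the pairs in $A\times B$. The same holds for the
second condition, and so there are at least $\frac{13}{29}|A||B|$ good
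pairs.

Now place each member of $\M$, independently and uniformly at random, in
one of three classes $\K_0$, $\K_1$ and $\K_2$, and define
\begin{align*}
A'&=\{a\in A:\M_a\cap\K_2=\emptyset\mbox{ and }c(a,\K_0)\le w/8\},\\
B'&=\{b\in B:\M_b\cap\K_1=\emptyset\mbox{ and }c(b,\K_0)\le w/8\}.
\end{align*}
Let $(a,b)$ be a good pair, and consider the event that
$$
\M_a\cap\M_b\subseteq\K_0,\qquad
\M_a-\M_b\subseteq\K_1,\qquad
\M_b-\M_a\subseteq\K_2.
$$
If it occurs, then $\M_a\cap\K_0=\M_b\cap\K_0=\M_a\cap\M_b$, and so
$(a,b)\in A'\times B'$. By~(\ref{eq:maximal}), its probability is
$$
3^{-|\M_a\cup\M_b|}\ge3^{-60w/29}\ge10^{-w}.
$$
By linearity of expectation, we can thus fix the three classes so that
$$
|A'||B'|\ge\tfrac{13}{29}\cdot10^{-w}|A||B|.
$$
In particular, $A'$ and $B'$ are non-empty. Moreover,
$\frac{13}{29}\cdot10^{-w}\ge32^{-(w-\lfloor w/4\rfloor)}$. For
$1\le w\le3$, this holds because $\frac{13}{29}\cdot3.2>1$. For $w\ge4$,
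it holds because $32^{3/4}>13$ and $\frac{13}{29}\cdot1.3^4>1$.

It remains to bound $w(A',B')$. Let $Q$ be the light part of a split in
$\Sigma(A',B')$. Then $Q$ meets both $A'$ and $B'$. A member of $\M$ that
meets $A'$ is not in $\K_2$, and one that meets $B'$ is not in $\K_1$.
Hence
\begin{equation}
\label{eq:shared}
\mbox{every member of $\M$ that contains $Q$ lies in $\K_0$.}
\end{equation}
Let $\Gamma\subseteq\Sigma(A',B')$ be an incompatible set whose members
all separate $a\in A'$ and $b\in B'$. The light part of each split in
$\Gamma$ contains $a$ or $b$. Since $\Gamma$ is incompatible, those light
parts that contain $a$ form an antichain, and so they lie in distinct
chains of $a$. By~(\ref{eq:shared}), the covers of these chains lie in
$\K_0$. Consequently, at most $c(a,\K_0)\le w/8$ of the light parts
contain $a$. In the same way, at most $w/8$ of them contain $b$. Thus
$|\Gamma|\le w/4$, which completes the proof.
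\end{proof}

We can now combine the two ways of reducing the width.

\begin{theorem}
\label{thm:detached}
Let $\Sigma$ be a split system of dimension $d$ on a set $X$ of size $n$.
Then there is a detached pair $(A,B)$ with
$$|A||B|\ge32^{-d}n^2.$$
In particular, both $A$ and $B$ have size at least $32^{-d}n$.
\end{theorem}

\begin{proof}
We show that, for all non-empty $A_0,B_0\subseteq X$, there is a detached
pair $(A,B)$ with $A\subseteq A_0$, $B\subseteq B_0$ and
$|A||B|\ge32^{-w}|A_0||B_0|$, where $w=w(A_0,B_0)$. Taking $A_0=B_0=X$
then gives the theorem, as $w(X,X)\le d$ and $|A|,|B|\le n$.

We use induction on $w$. If $w=0$, then $(A_0,B_0)$ is itself detached. So
let $w\ge1$. It suffices to find an integer $r\ge1$ and non-empty sets
$A'\subseteq A_0$ and $B'\subseteq B_0$ with
$$
w(A',B')\le w-r\quad\mbox{and}\quad|A'||B'|\ge32^{-r}|A_0||B_0|,
$$
since we can then apply the induction hypothesis to $(A',B')$. If some
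part $Q$ of a split in $\Sigma(A_0,B_0)$ satisfies
$|A_0\cap Q|\,|B_0-Q|\ge\frac1{32}|A_0||B_0|$, then by
Lemma~\ref{lem:heavy} we may take $A'=A_0\cap Q$, $B'=B_0-Q$ and $r=1$.
Otherwise, Lemma~\ref{lem:light} provides suitable sets with
$r=w-\lfloor w/4\rfloor$.
\end{proof}

The exponential dependence on $d$ cannot be avoided. Indeed, let
$X=\{0,1\}^d$ with $d\ge2$, and take the trivial splits together with the
$d$ splits given by the coordinates. This system has dimension $d$. If
$(A,B)$ is detached, then each coordinate is constant on $A$ or on $B$,
and so $|A||B|\le2^d=2^{-d}n^2$.

A tree always has a vertex that lies on a constant proportion of the paths
between its leaves. Although we do not need it later, we note that
Theorem~\ref{thm:detached} extends this fact to Buneman graphs.

\begin{corollary}
\label{cor:selection}
Let $\Sigma$ be a split system of dimension $d$ on a set $X$ of size $n$.
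Then some vertex of $\B(\Sigma)$ lies on a shortest path from $a$ to $b$
for at least $32^{-d}n^2$ pairs $(a,b)\in X\times X$.
\end{corollary}

\begin{proof}
Take $(A,B)$ as in Theorem~\ref{thm:detached}. For $S\in\Sigma$, let
$\phi(S)$ be the part containing $A$ if $S$ does not cut $A$, and the part
containing $B$ otherwise. Two parts of the same kind clearly intersect. A
part of the second kind meets $A$, so it also intersects every part of the
first kind. Thus $\phi$ is a vertex of $\B(\Sigma)$. For $a\in A$ and
$b\in B$, we have $\phi(S)\in\{S(a),S(b)\}$ for all $S\in\Sigma$, and
hence $\phi$ lies on a shortest path from $a$ to $b$.
\end{proof}

\section{The Injective Dimension}
\label{sec:id}

In this section, we determine the order of growth of $\ID(n)$. For the
upper bound we use random linear orders, a standard method for covering
problems of this type (cf.~\cite{S71}). Given a linear order on $X$, the
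{\em middle} of a triple is its second smallest element.

\begin{lemma}
\label{lem:orders}
Let $d=\lceil3\log_3(2n)\rceil$. Then there are $d$ linear orders on $X$
such that any two distinct triples have different middles in at least one
of them.
\end{lemma}

\begin{proof}
Choose $d$ linear orders independently and uniformly at random on a set of
size $N=2n$. Call an unordered pair of distinct triples {\em bad} if the
two triples have the same middle in each of the orders. Disjoint triples
never form a bad pair.

There are $6\binom N4\le N^4/4$ pairs of triples $\{x,y,p\}$, $\{x,y,q\}$
that share two elements. Their middles agree precisely when $p$ and $q$
are the two smallest or the two largest of the four elements. In one
random order, this has probability $\frac13$.

There are $15\binom N5\le N^5/8$ pairs of triples $\{x,y,z\}$, $\{x,p,q\}$
that share one element. Their middles agree precisely when $x$ is third
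among the five elements and is preceded by exactly one of $y$ and $z$.
This has probability $\frac15\cdot\frac46=\frac2{15}$.

Now $3^d\ge N^3$ and $(15/2)^d\ge3^{4d/3}\ge N^4$, so the expected number
of bad pairs is at most $N/4+N/8<n$. Fix orders with fewer than $n$ bad
pairs, and delete one element from the union of each bad pair. At least
$n$ elements remain, and we identify $n$ of them with $X$.
\end{proof}

\begin{theorem}
\label{thm:main}
For all $n\ge3$,
$$
\tfrac15\log_2n\;\le\;\ID(n)\;\le\;\lceil3\log_3(2n)\rceil .
$$
\end{theorem}

\begin{proof}
First let $\Sigma$ be an injective split system on $X$ of dimension $d$.
If $n>32^d$, then Theorem~\ref{thm:detached} gives a detached pair $(A,B)$
with $|A|,|B|\ge2$, contrary to Lemma~\ref{lem:medians}. Hence
$n\le32^d$, which is the lower bound.

For the upper bound, let $d=\lceil3\log_3(2n)\rceil$ and take $d$ orders
as in Lemma~\ref{lem:orders}. Let $\Sigma$ consist of the trivial splits
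and all splits $Q|(X-Q)$ for which $Q$ is a non-empty proper initial
segment of one of the orders. Splits that come from the same order are
compatible, so $\dim(\Sigma)\le d$. Let $Y,Y'\in\binom X3$ be distinct.
In some order their middles $y$ and $y'$ differ, say $y<y'$. The initial
segment $Q=\{x\in X:x\le y\}$ then contains two elements of $Y$ and at
most one element of $Y'$. By~(\ref{eq:median}), the medians $\phi_Y$ and
$\phi_{Y'}$ differ on $Q|(X-Q)$. Thus $\Sigma$ is injective.
\end{proof}

A symbolic map that uses few symbols can be represented by a split system
that is far from injective. Nevertheless, essentially the same lower bound
holds even for two symbols.

\begin{theorem}
\label{thm:symbolic}
Let $m=\lceil2\sqrt{\log_2n}\,\rceil+2$, and choose
$f:\binom X3\to\{0,1\}$ uniformly at random. Then, with probability
tending to one as $n\to\infty$, every split system that represents $f$ has
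dimension greater than
$$\tfrac15\log_2(n/m)=\left(\tfrac15-o(1)\right)\log_2n.$$
\end{theorem}

\begin{proof}
Call an ordered pair $(A,B)$ of disjoint $m$-subsets of $X$ {\em uniform}
if, for all distinct $a,a'\in A$, the value $f(\{a,a',b\})$ does not
depend on $b\in B$. The triples involved are all distinct, so a given pair
is uniform with probability $2^{-\binom m2(m-1)}$. Since
$(m-1)^2/2\ge2\log_2n+2\sqrt{\log_2n}$, the expected number of uniform
pairs is at most
$$
n^{2m}\,2^{-m(m-1)^2/2}\le2^{-2m\sqrt{\log_2n}},
$$
which tends to zero.

Suppose that there is no uniform pair, and that $f$ is represented by a
split system of dimension $d$. If $32^{-d}n\ge m$, then by
Theorem~\ref{thm:detached}, after passing to subsets, there is a detached
pair of $m$-subsets of $X$. By Lemma~\ref{lem:medians} this pair is
uniform; a contradiction. Hence $32^d>n/m$.
\end{proof}

\section{Splits of Size Two}
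\label{sec:two}

We next consider $\ID_2(n)$, for which the answer is quite different.
Assume that $n\ge6$. For a simple graph $H$ with vertex set $X$, let
$\Sigma_H$ consist of the trivial splits together with the splits
$e|(X-e)$ for all $e\in\binom X2$ that are {\em not} edges of $H$. Every
split system on $X$ whose splits have size at most two is of this form. We
write $\delta(H)$ for the minimum degree of $H$.

The first part of the next lemma can also be derived from the
characterization of injective split systems in~\cite[Section 4]{HHMSS},
but a direct proof is short.

\begin{lemma}
\label{lem:graph}
Let $H$ be a graph with vertex set $X$, where $n\ge6$.
\begin{itemize}
\item[(i)] $\Sigma_H$ is injective if and only if $H$ contains no
$4$-cycle and at most one triangle.
\item[(ii)] If $H$ contains no $4$-cycle, then
$\delta(H)(\delta(H)-1)\le n-1$ and $\dim(\Sigma_H)=n-1-\delta(H)$.
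\end{itemize}
\end{lemma}

\begin{proof}
By~(\ref{eq:median}), all medians agree on the trivial splits, and
$\phi_Y$ selects the part $e$ of $e|(X-e)$ precisely when $e\subseteq Y$.
So $\phi_Y=\phi_{Y'}$ if and only if $Y$ and $Y'$ contain the same
non-edges of $H$. For distinct triples $Y=\{x,y,p\}$ and $Y'=\{x,y,q\}$,
this says that $x,p,y,q$ is a $4$-cycle of $H$. For $|Y\cap Y'|\le1$, it
says that $Y$ and $Y'$ are both triangles of $H$. Since two triangles with
a common edge contain a $4$-cycle, (i) follows.

For (ii), put $\delta=\delta(H)$. At least $\delta(\delta-1)$ paths of
length two start at any given vertex. Their other ends are distinct, as
$H$ has no $4$-cycle, and so $\delta(\delta-1)\le n-1$. Since
$(n-3)(n-4)>n-1$ for $n\ge6$, it follows that $n-1-\delta\ge3$. Now two
splits $e|(X-e)$ and $e'|(X-e')$ of size two are incompatible if and only
if $|e\cap e'|=1$. Pairwise intersecting $2$-sets either have a common
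element or form a triangle. The largest number of non-edges with a common
element is $n-1-\delta\ge3$, and so this is the dimension of $\Sigma_H$.
\end{proof}

Let $g(n)$ be the largest minimum degree of a graph on $n$ vertices with
no $4$-cycle and at most one triangle.

\begin{theorem}
\label{thm:two}
For all $n\ge6$, we have $\ID_2(n)=n-1-g(n)$. Moreover,
$$
n-\sqrt n-2\;\le\;\ID_2(n)\;\le\;n-(1-o(1))\sqrt{n/2}.
$$
\end{theorem}

\begin{proof}
The equality follows from Lemma~\ref{lem:graph}. Part (ii) of that lemma
also gives $g(n)\le\sqrt n+1$, and hence the lower bound.

For the upper bound we use the classical point-line incidence graphs. Let
$p$ be the least prime with $p\ge\sqrt{n/2}$. By the Prime Number Theorem,
$p=(1+o(1))\sqrt{n/2}$. Put $t=\lceil n/(2p)\rceil$, so that $t\le p$, and
fix a $t$-subset $I$ of the field $\F_p$. Form a bipartite graph on two
copies of $I\times\F_p$ by joining $(i,x)$ in the first copy to $(j,y)$ in
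the second whenever $x+y=ij$. This graph is $t$-regular. If distinct
vertices $(i,x)$ and $(i',x')$ of the first copy have a common neighbour
$(j,y)$, then $x-x'=(i-i')j$. This forces $i\ne i'$ and determines $j$,
and hence $y$. So the graph has no $4$-cycle.

The graph has $2tp$ vertices, and $0\le2tp-n<2p$. Fix $i_0\in I$, and
delete $2tp-n$ vertices from the two copies of $\{i_0\}\times\F_p$. Each
remaining vertex loses at most one neighbour. Hence
$g(n)\ge t-1\ge(1-o(1))\sqrt{n/2}$, as required.
\end{proof}

For example, the Petersen graph shows that $g(10)\ge3$, and
Lemma~\ref{lem:graph}(ii) shows that $g(10)\le3$. Thus $\ID_2(10)=6$.

\section{Discussion}
\label{sec:discussion}

We have found the order of growth of $\ID(n)$, but not its leading
constant. Theorem~\ref{thm:main} places the ratio $\ID(n)/\log_2n$ between
$0.2$ and $1.893+o(1)$, and we do not know whether this ratio converges.
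The constant $32$ in Theorem~\ref{thm:detached} has not been optimized.
The example following that theorem shows that it cannot be replaced by any
number less than $2$, and it would be interesting to know its best value.

For $\ID_2(n)$, Theorem~\ref{thm:two} gives the leading term and the order
of the second term. Deleting one edge removes the triangle permitted in
the definition of $g(n)$. So $g(n)$ differs by at most one from the
largest minimum degree of an $n$-vertex graph of girth at least five, and
finding the constant in the second term amounts to a classical open
problem in extremal graph theory.

Finally, Theorems~\ref{thm:main} and~\ref{thm:symbolic} show that
logarithmic dimension suffices for every symbolic map and is necessary for
almost all of them. The maps that can be represented in a fixed dimension
$d$ are therefore highly structured. By Theorem~\ref{thm:detached} and
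Lemma~\ref{lem:medians}, when $n>32^d$ each of them has disjoint sets $A$
and $B$ of size at least $32^{-d}n$ such that the symbol of $\{a,a',b\}$,
for $a,a'\in A$, does not depend on $b\in B$. It would be of interest to
characterize these maps for $d=2$, and to determine the complexity of
recognizing them.

\end{document}
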